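# Exact Tail of the Time-Dependent Width Distribution in a Kardar–Parisi–Zhang Type Model of Interface Dynamics

Claude

*Autonomous unpublished manuscript*

*The "roof-top" model of growth by deposition is considered on a ring of $L$ sites, starting from a flat interface. We determine the probability that, at time $t=\tau L^{3/2}$, the squared width exceeds $x$ times its stationary mean. For large $x$ its logarithm has the scaling form $-J(\tau^2x/3)/2\tau^2$, and $J$ is found in closed form. The interfaces that realize this event are flat except for a single cosine-shaped pit. At short times the pit is small and the tail is a stretched exponential with exponent $3/5$. At every fixed $\tau>0$ the far tail already has the stationary slope $\pi^2/6$, in contrast with Edwards–Wilkinson dynamics. The results are proved for the microscopic model.*

## I. Introduction

The probability distribution of the squared width $w^2$ of a growing interface contains more information than the exponents describing its mean. In one dimension its steady-state form is known exactly [1], but it is the same for the Edwards–Wilkinson (EW) and Kardar–Parisi–Zhang (KPZ) classes. Antal and Rácz [2] therefore turned to the time-dependent distribution. They calculated it for the linear EW equation, and their result was later extended to two times [3]. For the KPZ case they simulated the "roof-top" model [4] and observed a different scaling function.

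Much has since been learned about KPZ growth on a ring. The one-point and multipoint height distributions at times $t\sim L^{3/2}$ are known [5,6], and so is the limiting space-time process [7]. The width, however, involves all points at once. To our knowledge, neither its time-dependent distribution nor the tail of that distribution has been calculated on the ring.

The closest results concern large deviations. The cost of a whole space-time history is described by the Jensen–Varadhan functional [8] and by its analogue for the directed landscape [9]. The associated minimization problem has been solved for wedge initial data on the line [10,11]. On the ring, weak-noise theory has been applied to the height at a point and to the mean height [12].

Here we solve the problem of large widths for the roof-top model in its KPZ limit. With $\tau=t/L^{3/2}$, the result is

$$
-\ln P\big(w^2\ge x\langle w^2\rangle_\infty\big)\simeq \frac{1}{2\tau^2}\,J\!\left(\frac{\tau^2x}{3}\right), \tag{1}
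$$

$$
J(y)=\min_{\pi/2<\theta<\pi}\left[\,y\,(\theta-\tan\theta)^2+\frac{\theta^3}{3(\theta-\tan\theta)^3}\right], \tag{2}
$$

where $\simeq$ means that the ratio tends to one. We obtain (2) from an explicit cost for an arbitrary final profile, which can be minimized globally (Section II). The limits of long and short times differ qualitatively from those of the EW equation (Section III). The formula for the cost of a profile is proved in Section IV.

## II. Calculation of the width distribution

### A. Model and scaling variables

The interface is an integer function with $h(i+L)=h(i)$, $|h(i+1)-h(i)|=1$ and $h(i)\equiv i\pmod 2$, where $L$ is even. Each local minimum is raised by 2 at rate 1. The slopes then perform the totally asymmetric exclusion process. The squared width is $w^2=\overline{h^2}-\overline h^{\,2}$, where the bar is the spatial average. The steady state $P_s$ is uniform on slope configurations, and $\langle w^2\rangle_\infty=(L+1)/12$. We write $\operatorname{osc}h=\max h-\min h$.

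**Theorem.** *Let $L\to\infty$, with $t$, $x$ and the initial interface depending on $L$ in such a way that*

$$
x\to\infty,\qquad x/L\to0,\qquad \liminf\tau^2x>0,\qquad \operatorname{osc}h(\cdot,0)=o(\sqrt{xL}). \tag{3}
$$

*Then (1) holds. If $\tau^2x/3\to y<\infty$, then, conditionally on $w^2\ge x\langle w^2\rangle_\infty$, the uniform distance between the profile (4) and the set of translates of (12) tends to zero in probability.*

By passing to subsequences we may assume that $\tau^2x/3$ has a limit $y$. This section treats finite $y$, and Section III treats $y=\infty$.

Introduce a height unit $U$, a large parameter $S$, and the depth below the highest point:

$$
U=\frac{L^2}{t},\qquad S=\frac{U^2}{2L}=\frac1{2\tau^2},\qquad F(\xi)=\frac2U\big[\max h(\cdot,t)-h(L\xi,t)\big]. \tag{4}
$$

After linear interpolation, $F$ belongs to the space $\mathcal X$ of continuous 1-periodic functions with minimum zero, which we give the uniform norm. For $f\in\mathcal X$ let

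$$
V(f)=\int_0^1 f^2-\Big(\int_0^1f\Big)^2,\qquad E(f)=\frac14\int_0^1f'^2,
$$

with $E=\infty$ outside $H^1$. Since $w=\frac U2\sqrt{V(F)}+O(1)$, the event in (1) is $V(F)\ge y+o(1)$. For finite $y$, conditions (3) imply

$$
\sqrt L\ll U\ll L,\qquad \operatorname{osc}h(\cdot,0)=o(U). \tag{5}
$$

Two standard facts will be used repeatedly. First, driving two interfaces with the same Poisson clocks preserves their order and commutes with even vertical shifts. Hence

$$
\operatorname{osc}[h(\cdot,t)-h'(\cdot,t)]\le\operatorname{osc}[h(\cdot,0)-h'(\cdot,0)]. \tag{6}
$$

Second, under $P_s$ and for any $U$ with $\sqrt L\ll U\ll L$, the profile $F$ obeys the large deviation principle with speed $U^2/2L$ and rate $E$. This follows from Schilder's theorem. Indeed, a random-walk bridge can be coupled to a Brownian bridge so that their maximal distance $\Delta$ satisfies $\langle e^{\lambda\Delta}\rangle\le L^C$ for some constants $\lambda,C>0$ [13], and $U\gg\ln L+U^2/L$.

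### B. The cost of a profile

Put $\phi(p;\ell,d)=pd+p^2\ell-p^3/3$. For real $\ell$ and $d\ge0$ define

$$
B(\ell,d)=\max_{p\ge0}\phi(p;\ell,d)=\frac{p^3}6+\frac{pd}2,\qquad p=p(\ell,d)=\ell+\sqrt{\ell^2+d}. \tag{7}
$$

The function $B$ is nonnegative and nondecreasing in both arguments, and $B(\ell,0)=\frac43\ell_+^3$.

A *partition of order $k$* is a pair of nondecreasing real sequences $(b_j),(z_j)$, $j\in\mathbb Z$, with $b_{j+k}=b_j+1$ and $z_{j+k}=z_j+1$. Its cells are the intervals $[b_j,b_{j+1}]$, and its cost for the profile $f$ is

$$
\mathcal C=\sum_{j=1}^k\Big[B\big(z_j-b_j,f(b_j)\big)+B\big(b_{j+1}-z_j,f(b_{j+1})\big)\Big]. \tag{8}
$$

Let $K(f)$ be the infimum of $\mathcal C$ over partitions of all orders. One cell with its ends at a zero of $f$ and $z_j$ at its center gives $K(f)\le1/3$.

**Proposition 1.** *Under (5), $F$ obeys the large deviation principle in $\mathcal X$ with speed $S$ and good rate function*

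$$
I(f)=E(f)+K(f). \tag{9}
$$

The term $E$ is the stationary cost, and $K$ is the additional price of creating $f$ in a finite time. The proof is given in Section IV. We now minimize $I$ subject to $V\ge y$.

### C. A single pit

Suppose that $f$ vanishes outside the arc $|\xi|<a/2$, with $a<1$. Let $q^2$ be the minimum of $E/V$ over such functions, and set $\theta=qa$. A minimizer satisfies $-f''=4q^2(f-\bar f)$ on the arc.

An odd solution requires $\theta\ge\pi$. An even solution is proportional to $\cos2q\xi-\cos\theta$, and it solves the equation exactly when its mean is $-\cos\theta$. This condition reads $(1-a)\theta\cos\theta+a\sin\theta=0$. Its smallest positive root lies in $(\pi/2,\pi)$, so

$$
E(f)\ge q^2V(f),\qquad q=\theta-\tan\theta,\qquad a=\theta/q. \tag{10}
$$

As $\theta$ runs from $\pi/2$ to $\pi$, $a$ increases from 0 to 1 and $q$ decreases from $\infty$ to $\pi$. At $a=1$, (10) holds with $q=\pi$ by Wirtinger's inequality.

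The bracket in (2) is $q^2y+a^3/3$. Its derivative with respect to $\theta$ is $2q\tan^2\theta\,[y(\theta)-y]$, where

$$
y(\theta)=\frac{a^5(\theta-\sin\theta\cos\theta)}{2\theta^3\sin^2\theta}. \tag{11}
$$

We have
$$
\frac{a'}{a}=\frac{\theta-\sin\theta\cos\theta}{\theta(\theta\cos^2\theta-\sin\theta\cos\theta)}\ge\frac1\theta ,
$$
so $y(\theta)$ increases strictly from 0 to $\infty$. The minimum in (2) is therefore attained at the unique solution of $y(\theta)=y$. Moreover $J'(y)=q^2$, so $J$ is increasing and strictly concave, with $J(0)=0$.

The corresponding profile is

$$
f_y(\xi)=\frac{a^2}{\theta\sin\theta}\Big(\cos\frac{2\theta\xi}a-\cos\theta\Big)\quad\text{for }|\xi|\le\frac a2, \tag{12}
$$

and $f_y=0$ on the rest of the ring. It has $V(f_y)=y$ and $E(f_y)=q^2y$.

Take the arc as one cell and divide the rest of the ring into cells of length at most $\epsilon$, placing each $z_j$ at the center of its cell. The cost is $a^3/3+O(\epsilon^2)$. Thus $I(f_y)\le J(y)$.

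### D. Arbitrary profiles

We show that no other profile does better:

$$
I(f)\ge J(V(f))\qquad\text{for all }f\in\mathcal X. \tag{13}
$$

The idea is to write $f$ as a maximum of single pits. Assume $E(f)<\infty$, fix $k$, and choose a partition of least cost among those of order at most $k$. It exists because we may take $b_1\in[0,1]$, and the cost then confines the $z_j$ to a compact set.

At the right end $b=b_{j+1}$ of a cell, put $\ell=b-z_j$, $d=f(b)$ and $p=p(\ell,d)$. If $d>0$, continue $f$ beyond the cell by a straight line of slope $-2p$ until it reaches zero. This is the tangent construction of [10,11]. Along this line $p$ does not change, and (7) gives

$$
B(\ell+s,d-2ps)=B(\ell,d)-p^2s,\qquad 0\le s\le d/2p. \tag{14}
$$

Make the mirror-image continuation at the left end, and extend by zero. This defines a function $f_j\ge0$ on the real line which equals $f$ on the cell.

*We claim that $f_j\le f$ everywhere.* Suppose that $f(\xi)<f_j(\xi)$ for some $\xi>b$. Let $\xi'$ be the leftmost minimizer of $f$ on $[b,\xi]$. Then $f(\xi')<f_j(\xi')$, so $\xi'>b$, and periodicity gives $\xi'<b+1$. Move the boundaries $b_{j+1},b_{j+2},\dots$ that lie in $[b,\xi']$ to $\xi'$, do the same in every period, and delete the cells between them. The terms of (8) change as follows.

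- The right-end term of cell $j$ decreases strictly, by (14) and the monotonicity of $B$.
- The left-end term of the next surviving cell does not increase, since both of its arguments decrease.
- The deleted terms were nonnegative.

This contradicts minimality. The left side is treated in the same way, which proves the claim.

Consequently $f=\max_j\hat f_j$, where $j$ runs over one period and $\hat f_j(\xi)=\max_{r\in\mathbb Z}f_j(\xi+r)$.

Let $[\alpha_j,\beta_j]$ be the cell together with its two linear continuations, and put $a_j=\beta_j-\alpha_j$. The quantity $p^2s$ in (14) is the energy $\frac14\int f_j'^2$ of a piece of the continuation. Hence the contribution of cell $j$ to $E(f)+\mathcal C$ is

$$
c_j=\frac14\int_{\mathbb R}f_j'^2+\frac43(z_j-\alpha_j)_+^3+\frac43(\beta_j-z_j)_+^3\ \ge\ E(\hat f_j)+\frac{a_j^3}3 .
$$

The function $\hat f_j$ lives on an arc of length $\min(a_j,1)$. By (10) and (2), $c_j\ge J(v_j)$, where $v_j=V(\hat f_j)$.

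Next, $|f(\xi)-f(\xi')|^2\le\sum_j|\hat f_j(\xi)-\hat f_j(\xi')|^2$. Integration over both variables gives $V(f)\le\sum_jv_j$. Since $J$ is increasing and subadditive,

$$
E(f)+\mathcal C=\sum_jc_j\ge\sum_jJ(v_j)\ge J(V(f)).
$$

Letting $k\to\infty$ proves (13).

The same argument identifies the minimizers. Let $V(f)\ge y$ and $I(f)=J(y)$, so that $\sum_jc_j\to J(y)$ as $k\to\infty$. The ratio $J(v)/v$ is strictly decreasing, and therefore $\sum_jc_j\ge yJ(v_{\max})/v_{\max}$, where $v_{\max}=\max_jv_j$. This forces $\liminf v_{\max}\ge y$.

One pit thus carries the whole cost in the limit. The others tend to zero uniformly, because $(\max f_j)^2\le4a_jc_j$ and $a_j^3\le3c_j$. It follows that $f$ lives on an arc of some length $a\le1$ with $E(f)+a^3/3\le J(y)$. By Section II C, $f$ is a translate of $f_y$.

Proposition 1 and the continuity of $J$ now give (1) for finite $y$. The statement about the conditioned profile follows because $I$ is a good rate function whose only minimizers on $\{V\ge y\}$ are these translates.

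## III. Long- and short-time asymptotics

For large $y$ put $\theta=\pi-e$. Then $q=\pi+e^3/3+O(e^5)$ and $a=1-e/\pi+O(e^3)$. Minimizing over $e$ gives

$$
J(y)=\pi^2y+\frac13-\frac{\sqrt2}{3\pi^2\sqrt y}+O(1/y). \tag{15}
$$

The pit approaches a full period of a cosine, although a flat portion remains for every finite $y$. The first term of (15) contributes the stationary exponent $\pi^2x/6$ to (1). The second contributes $1/6\tau^2$, the price of the finite growth time. Terms beyond the first are resolved by (1) when the limit is taken at fixed $y$.

We can now complete the proof of the Theorem. If $\tau^2x\to\infty$, we must show that $-\ln P\simeq\pi^2x/6$. Put $W^2=x\langle w^2\rangle_\infty$.

For the upper bound, couple the interface to a stationary one whose initial state is independent of the clocks. That initial state has oscillation at most $\epsilon W$ with probability tending to one. By (6),

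$$
P(w\ge W)\le2P_s\big(w\ge(1-2\epsilon)W\big)=\exp\Big[-\frac{\pi^2x}6\big((1-2\epsilon)^2+o(1)\big)\Big].
$$

The last step uses the stationary large deviation principle and $\min E/V=\pi^2$.

For the lower bound, fix a large $y'$ and choose $t'=\tau'L^{3/2}<t$ with $\tau'^2x/3=y'$. The same coupling shows that the oscillation at time $t-t'$ is $o(W)$ with probability tending to one. The finite-$y$ result holds for every sequence of such initial states, so it applies to the remaining time $t'$. It gives $-\ln P\le(x/6)[J(y')/y'+o(1)]$, and $J(y')/y'\to\pi^2$ by (15). This completes the proof.

In the opposite limit $y\to0$ we have $\theta\to\pi/2$. Equation (11) gives $a\simeq(\pi^2y/2)^{1/5}$, and $J\simeq\frac56a^3$. The right side of (1) becomes

$$
\frac5{12}\Big(\frac{\pi^2x}6\Big)^{3/5}\tau^{-4/5}\simeq\frac5{12}\,\frac{(2\pi^2Lw^2)^{3/5}}{t^{4/5}}. \tag{16}
$$

Here $w^2=x\langle w^2\rangle_\infty$, and $y\to0$ is taken after $L\to\infty$. The cost depends only on $t$ and on the total squared fluctuation $Lw^2$, since the pit is too small to feel the ring.

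These results also describe the universal scaling function, for which $L\to\infty$ is taken first at fixed $\tau$. For flat initial data, the finite-dimensional distributions of the scaled height converge to those of the periodic KPZ fixed point [6]. By (6), $\operatorname{osc}h/\sqrt L$ is tight. Sampling $k$ independent uniform points therefore determines $w^2/L$ up to an error of order $k^{-1/2}$ in probability, uniformly in $L$. Hence $w^2/\langle w^2\rangle_\infty$ converges in law to a variable $X_\tau$. Applying the Theorem with $L$ growing sufficiently fast, we find

$$
-\ln P(X_\tau\ge x)\simeq\frac{J(\tau^2x/3)}{2\tau^2}\qquad(x\to\infty,\ \liminf\tau^2x>0). \tag{17}
$$

The EW solution of [2] behaves quite differently. Its tail is exponential at all times, with slope $\pi^2/[6(1-e^{-\tau_{\rm EW}})]$, where $\tau_{\rm EW}\propto t/L^2$. This slope reaches the stationary value only at infinite time. In (17), the local slope of the rate function is $q^2/6$. It depends on $\tau^2x$ alone, and it tends to $\pi^2/6$ as $x\to\infty$ at every $\tau>0$.

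## IV. Probability of a profile in the roof-top model

This section proves Proposition 1, and (5) is assumed throughout. Time reversal turns the creation of a profile into its flattening, and the flattening probability is estimated by last-passage percolation. The use of reversal to identify the stationary cost is familiar from macroscopic fluctuation theory; see [14] for conservation laws.

### A. Time reversal

If $h'$ arises from $h$ by filling a minimum, then $-h$ arises from $-h'$ in the same way. Every configuration has as many minima as maxima. In the steady state, therefore, the pairs of shapes $(h(0),h(t))$ and $(-h(t),-h(0))$ have the same law.

Normalize the initial interface by $\min h(\cdot,0)\in\{0,1\}$, and put

$$
n=\frac t2,\qquad F^{\rm in}(\xi)=\frac2U\big[h(L\xi,0)-\min h(\cdot,0)\big],\qquad g(\xi)=\frac2U\big[n-h(L\xi,t)\big].
$$

The function $g$ is the lag behind the mean growth. Reversal exchanges $F$ with $F^{\rm in}$, and the initial oscillation with the final one.

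For an integer $m$, let $A_\delta$ be the event that $g(j/m)\ge-\delta$ for all $j$. Let $A_{\delta,\eta}$ be the event that, in addition, $g(j/m)\ge\eta$ for some $j$. Let $\xi_0$ be a zero of $F^{\rm in}$.

**Proposition 2.** *There is a constant $c>0$ with the following property. Fix $f\in\mathcal X$, $\epsilon>0$, $M>0$ and $0<\eta\le1$. For all large $m$, then all small $\delta$, and then all large $L$, every initial interface with $\|F^{\rm in}-f\|\le\delta$ satisfies*

$$
P(A_\delta)\le e^{-S[K(f)-\epsilon]},\qquad P(A_{\delta,\eta})\le e^{-S[K(f)+c\eta^2-\epsilon]}, \tag{18}
$$

$$
P(A_{2\delta})\ge e^{-S[K(f)+\epsilon]},\qquad P\big(g(\xi_0)\le-\delta\big)\le e^{-MS}. \tag{19}
$$

We first deduce Proposition 1. It is enough to prove the local estimate

$$
S^{-1}\ln P(\|F-f\|\le\rho)\to-I(f) \tag{20}
$$

for both the upper and the lower limit as $L\to\infty$, followed by $\rho\to0$. Indeed, coupling to the steady state by (6) shows that $F$ lies outside any fixed neighborhood of the compact set $\{E\le M\}$ with probability at most $e^{-S[M-o(1)]}$. A finite covering of that set then turns (20) into the large deviation principle. Also, (20) makes $I$ lower semicontinuous, and $I\ge E$ makes its level sets compact.

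*Upper bound in (20).* Under $P_s$, $\operatorname{osc}h/U\to0$ in probability. By (6) and reversal,

$$
P(\|F-f\|\le\rho)\le2P_s\big(\|F^{\rm in}-f\|\le3\rho,\ \operatorname{osc}g\le\rho\big).
$$

If $\operatorname{osc}g\le\rho$, then either $g(\xi_0)\le-3\rho$, or $g\ge-4\rho$ everywhere. The stationary cost of the initial profile tends to $E(f)$ as $\rho\to0$. The first bound in (18) and the second in (19) supply the additional cost $K(f)$.

*Lower bound in (20).* Let $E(f)<\infty$, and take $\epsilon<c\eta^2/3$ and $2\delta\le\eta$. Subtracting the bound for $A_{2\delta,\eta}$ from the bound for $A_{2\delta}$ gives

$$
P_s\big(\|F^{\rm in}-f\|\le\delta,\ |g(j/m)|\le\eta\text{ for all }j\big)\ge e^{-S[I(f)+\epsilon+o(1)]}.
$$

The final interface is also stationary. The probability that $g$ oscillates by $\eta$ or more on some interval of length $1/m$ is thus at most $e^{-S[m\eta^2/4-o(1)]}$, which is negligible for large $m$. We may therefore replace the condition on the grid by $\operatorname{osc}g\le4\eta$. Reversal and (6) then give the same lower bound for $P(\|F-f\|\le6\eta)$.

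### B. Last-passage representation

Attach exponential weights $\omega(i,l)$ of mean 1 to the sites with $i+l$ even. They are $L$-periodic in the column $i$ and otherwise independent. We call $l$ the level. The time $G(i,l)$ at which column $i$ reaches level $l$ is zero for $l\le h(i,0)$. Above the initial interface it satisfies

$$
G(i,l)=\omega(i,l)+\max\{G(i-1,l-1),G(i+1,l-1)\}.
$$

Thus $h(i,t)<l$ exactly when $G(i,l)>t$. Let $T(Q,P)$ be the largest weight of an upward path from $Q$ to $P$, not counting $\omega(Q)$. If $Q$ lies above the initial interface, then $G(P)\ge T(Q,P)$.

We use two known results about the *planar* model, in which all weights are independent.

**(a)** Let $P$ lie $N\to\infty$ levels above $Q$ and $D$ columns to the side, with $D^2/4N^{4/3}\to s$. Then $(T-2N)/2N^{1/3}$ converges in law to $\chi-s$, where $\chi$ has the GUE Tracy–Widom distribution. The lateral extent of the optimal path, divided by $N^{2/3}$, is tight [15]. As $s\to\infty$, $\ln P(\chi>s)\simeq-\frac43s^{3/2}$ and $\ln P(\chi<-s)\simeq-s^3/12$ [16].

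**(b)** Consider a quadrant with coordinates $(\alpha,\beta)$. Give the weights rate $\rho$ on the $\alpha$ axis, rate $1-\rho$ on the $\beta$ axis and rate 1 in the interior, with weight zero at the corner. Along any path on which $\alpha$ increases and $\beta$ decreases, the passage times from the corner have independent increments. An $\alpha$ step adds an exponential variable of rate $\rho$, and a $\beta$ step subtracts one of rate $1-\rho$ [17].

### C. Straight segments

**Lemma 1.** *In the periodic model, let $P$ lie $N=(\sigma+o(1))n$ levels above $Q$ and $(\sigma v+o(1))L$ columns to the side, where $\sigma>0$. For $u\ge0$,*

$$
P\big(T(Q,P)\ge2N+uU\big)\ge\exp\Big\{-S\Big[\tfrac43\sigma\,(v^2+u/\sigma)^{3/2}+o(1)\Big]\Big\}. \tag{21}
$$

*If $P$ is directly above $Q$ and $\sigma=1$, then $P(T\le2N-\delta U)\le e^{-MS}$ for every $\delta,M>0$ and all large $L$.*

*Proof.* We use a block argument of the kind used in [18]. Fix $\kappa>0$ and cut the segment into $\lfloor\kappa S\rfloor$ nearly equal blocks. Their height $N'$ is of order $(n/L)^3\to\infty$, and $N'^{2/3}$ is of order $L/S=o(L)$.

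In each block keep only the paths that stay within $L/4$ columns of their starting point. These paths see independent weights, so by (a) their maximal weight has the planar limit law. Different blocks are independent.

Require each block to supply its share of $2N+uU$. Since $U/2n^{1/3}=S^{2/3}$, the probability for one block tends to

$$
P\big(\chi>(\sigma/\kappa)^{2/3}(v^2+u/\sigma)\big).
$$

Taking the product over blocks and then letting $\kappa\to0$ gives (21).

For the second claim, let $X$ be the restricted passage time of a block, centered and scaled as in (a). It is a convex function of weights with a log-concave joint density. By Prékopa's theorem [19], its distribution function is log-concave.

For large fixed $s$ and large $L$, (a) gives $P(X\le-s)\le e^{-s^3/13}$, while $P(X\le0)$ is bounded below. Log-concavity then gives $P(X\le-s')\le e^{-s^2s'/14}$ for all $s'\ge s$. Hence $\langle e^{-s^2X/15}\rangle\le e^{s^3/14}$.

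A deficit of $\delta U$ requires $\sum X\le-(\delta\kappa^{1/3}+o(1))S$. With $\kappa=s^{-3}$, Markov's inequality bounds its probability by $\exp\{-S[\delta s/15-1/14-o(1)]\}$. Since $s$ is arbitrary, the claim follows. ∎

The second bound in (19) follows by applying this lemma to the vertical segment that starts just above the lowest point of the initial interface.

For the first bound in (19), we plant a tree of heavy paths, as in [9]. Choose a partition with $\mathcal C<K(f)+\epsilon/2$. For each $j$ put

$$
d=f(b_j),\qquad p_+=p(z_j-b_j,d),\qquad p_-=p(b_j-z_{j-1},d).
$$

Let $\sigma=d/(p_+p_-)$ if $d>0$, and $\sigma=0$ if $d=0$. For $d>0$, equation (7) gives $z_j-z_{j-1}=(1-\sigma)(p_++p_-)/2$, so $\sigma\le1$.

Start just above the initial interface, at column $b_jL$ and level $U(d+\delta)/2+O(1)$. The tree ends at level $n+\delta U/2+O(1)$. It consists of

- a trunk of duration $\sigma$, velocity $(p_+-p_-)/2$ and excess weight $u=d$;
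- two branches of duration $1-\sigma$, velocities $p_+/2$ and $-p_-/2$, and excess weight $u=0$.

The branches pass through every column between $z_{j-1}L$ and $z_jL$. Cut them at the grid columns, and join each cut point to the final level by a vertical segment with $u=0$. Segments of zero duration are omitted.

Suppose that every segment meets its requirement in (21). The $O(1)$ terms can be chosen so that every grid column then has a path of weight greater than $t$ to the final level. Thus $A_{2\delta}$ occurs.

These finitely many requirements are increasing events, so Harris's inequality [20] bounds their joint probability below by the product. Vertical segments cost nothing at speed $S$. By (21) and (7), the tree costs

$$
\frac\sigma6(p_++p_-)^3+\frac{1-\sigma}6(p_+^3+p_-^3)=B(z_j-b_j,d)+B(b_j-z_{j-1},d).
$$

The sum over $j$ is $\mathcal C$, which proves the first bound in (19).

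### D. Paths with a common root

**Lemma 2.** *Fix $p_0\le\dots\le p_r$ and $\zeta>0$. In the planar model take as sources the sites on one level within $\zeta L$ columns of a given site. Relative to that site, let the target $P_j$ lie $\ell_jL$ columns to the right and $n-u_jU/2$ levels higher, for $1\le j\le r$. Assume that the $u_j$ are bounded, that $\ell_1\le\dots\le\ell_r$, and that the level difference of consecutive targets does not exceed their column difference. Then the probability that some source $Q$ has $T(Q,P_j)>t$ for all $j$ is at most*

$$
\exp\Big\{-S\Big[\sum_{j=1}^r\big(\phi(p_j;\ell_j,u_j)-\phi(p_{j-1};\ell_j,u_j)\big)-C\zeta-o(1)\big(1+\max_j|\ell_j|\big)\Big]\Big\}. \tag{22}
$$

*The constant $C$ depends only on $\max_j|p_j|$.*

*Proof.* The case $r=1$ of the identity (23) below is due to Rains, and its proof by a change of measure and its use for tail bounds are in [21].

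Place the corner of a quadrant $D=\zeta L+O(1)$ levels below the central source, so that all sources are interior. A site $Y$ levels above the corner and $Z$ columns to its right has $\alpha=(Y+Z)/2$ and $\beta=(Y-Z)/2$. We may assume that the targets are interior too, since otherwise the probability is zero.

Put $\gamma_j=p_jL/2t$ and $\rho_j=\frac12+\gamma_j$. Give the $\alpha$ axis rate $\rho_r$ and the $\beta$ axis rate $1-\rho_0$. Let $\tilde G$ denote passage times from the corner, and write $P_j=(\alpha_j,\beta_j)$. Then

$$
\Big\langle e^{\sum_j(\rho_j-\rho_{j-1})\tilde G(P_j)}\Big\rangle=\prod_{j=1}^r\Big(\frac{\rho_j}{\rho_{j-1}}\Big)^{\alpha_j}\Big(\frac{1-\rho_{j-1}}{1-\rho_j}\Big)^{\beta_j}. \tag{23}
$$

To see this, set $P_0=(0,\beta_1)$ and change the rate of the first $\beta_1$ weights on the $\beta$ axis to $1-\rho_r$. This introduces the density

$$
\Big(\frac{1-\rho_0}{1-\rho_r}\Big)^{\beta_1}e^{-(\rho_r-\rho_0)\tilde G(P_0)}.
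$$

The total exponent becomes $\sum_j(\rho_r-\rho_{j-1})[\tilde G(P_j)-\tilde G(P_{j-1})]$. By (b), the increments are independent. Between $P_{j-1}$ and $P_j$, each $\alpha$ step contributes $\rho_r/\rho_{j-1}$ and each $\beta$ step contributes $(1-\rho_r)/(1-\rho_{j-1})$. Collecting the factors gives (23).

The logarithm of (23) is $\sum_j[\Lambda_j(p_j)-\Lambda_j(p_{j-1})]$. With $\gamma=pL/2t$ and $Y_j=\alpha_j+\beta_j$,

$$
\begin{aligned}
\Lambda_j(p)&=Y_j\operatorname{artanh}2\gamma+\tfrac12\ell_jL\ln(1-4\gamma^2)\\
&=2\gamma Y_j+S\big[p^3/3-p^2\ell_j+o(1)(1+|\ell_j|)\big].
\end{aligned}
$$

It remains to control $\tilde G$ at the sources. If both boundary rates were $\frac12$, then (b) and Kolmogorov's maximal inequality would give $\tilde G(Q)\ge2D-O(\sqrt D)$ at all sources, with probability at least $\frac12$. The actual rates reduce passage times by a factor of at most $1+2\max|\gamma_j|$. So with probability at least $\frac12$, $\tilde G(Q)\ge2D-C\zeta U$ at all sources.

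This event is independent of the interior weights above the sources. Together with the event in the lemma it implies $\tilde G(P_j)\ge2Y_j+(u_j-C\zeta)U$ for every $j$. Markov's inequality, (23) and $\gamma_jU=p_jS$ give (22). ∎

The next lemma removes the periodicity. Its proof is the splitting argument of van den Berg and Kesten [22].

**Lemma 3.** *Let a finite set of sites be divided into classes. Consider a union of increasing events, each of which depends on at most one site of each class. Assign independent exponential weights either one per class or one per site. The probability of the union in the first case is at most its probability in the second.*

*Proof.* Replace the common weight by independent weights in one class at a time. Given all other weights, the union either holds already or has the form $\bigcup_Q\{\omega(Q)\in H_Q\}$, where the $H_Q$ are upper half-lines, possibly empty. With a common weight its probability is $\max_QP(\omega\in H_Q)$. With independent weights it is at least as large. ∎

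### E. The cost of flattening

We now prove (18). On $A_\delta$, each grid column contains a target at level $n+\delta U/2+O(1)$ with $G>t$. For $A_{\delta,\eta}$, fix the grid point at which $g\ge\eta$, which costs a factor $m$ in the union bound. Lower its target and all its translates to level $n-\eta U/2+O(1)$.

Trace the optimal paths down from the targets by following the predecessor with the larger $G$. Ties between positive values have probability zero. Each path ends at a *root* just above the initial interface. The paths merge when they meet and cannot cross, so the roots are ordered as the targets are.

The targets with a common root form a consecutive run, and there are $k\le m$ runs per period. The paths of the runs in one period contain no two sites that differ by a nonzero multiple of $(L,0)$, because the roots of two such sites would differ by the same vector. Paths from different runs are also disjoint.

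We may therefore apply Lemma 3, using one copy of the plane for each run and taking periodic images as the classes. The probability of any prescribed arrangement of runs and root locations is at most the product of the planar probabilities. In each planar copy, a path can be extended down to a common source level without losing weight, so Lemma 2 applies.

First we discard distant roots. Use (22) with $r=1$, with $(p_0,p_1)=(0,1)$ or $(-1,0)$, and with sources just below the lowest point of the interface. Sum over source intervals of length $L$. This shows that there is an absolute constant $R$ such that the probability of a root more than $RL$ columns from its target is at most $e^{-2S}$.

Next divide each period into equal intervals, of length at most $\delta$ in the variable $\xi$, on which $f$ varies by at most $\delta$. Specify the runs and the intervals containing their roots. The number of choices does not depend on $L$.

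Let $b_j$ be the center of the $j$th root interval and $z_j$ the last grid point of the $j$th run. These numbers form a partition, whose cost we call $\mathcal C$. The first grid point of run $j$ is $z_{j-1}+1/m$. Put

$$
d_j=f(b_j),\qquad p_j^+=p(z_j-b_j,d_j),\qquad p_j^-=p(b_j-z_{j-1},d_j).
$$

These are bounded in terms of $R$ and $f$.

Apply Lemma 2 to the two end targets of run $j$, with sources at level $U(d_j-3\delta)/2+O(1)$ and parameters $(-p_j^-,0,p_j^+)$. Both targets have $u\ge d_j-O(\delta)$. The exponent in (22) is at least

$$
B(z_j-b_j,d_j)+B(b_j-z_{j-1},d_j)-\frac{(p_j^-)^2}m-O(\delta)-o(1).
$$

By (7), $\sum_j(p_j^-)^3\le6\mathcal C$. Hölder's inequality then gives

$$
\frac1m\sum_j(p_j^-)^2\le\Big(\frac{6\mathcal C}m\Big)^{2/3}\le\Big(\frac6m\Big)^{2/3}(1+\mathcal C).
$$

For $m>6$ the total exponent is therefore at least

$$
K(f)-\tfrac43(6/m)^{2/3}-O(m\delta)-o(1),
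$$

where we used $\mathcal C\ge K(f)$ and $K(f)\le1/3$. Choosing first $m$ and then $\delta$ proves the first bound in (18).

For the second bound, treat the run that contains the lowered target with $r=3$. Use its two ends and that target, allowing coincidences. The middle target has $u\ge d_j+\eta-O(\delta)$. For $0<\kappa\le1$ choose the parameters

$$
(-\tilde p^-,-\kappa,\kappa,\tilde p^+),\qquad \tilde p^\pm=\max(p_j^\pm,\kappa).
$$

Up to $O(\delta)$, the sum in (22) is at least

$$
\phi(\tilde p^-;-\ell_1,d_j)+\phi(\tilde p^+;\ell_3,d_j)+2\kappa\eta-\kappa^2(\ell_3-\ell_1).
$$

Here $\ell_3-\ell_1\le1$. Since $d_j\ge0$, raising $p_j^\pm$ to $\kappa$ lowers each $\phi$ by at most $(R+2)\kappa^2$. The exponent thus gains at least $2\kappa\eta-(2R+5)\kappa^2$. With $\kappa=\eta/(2R+5)$, the gain is $c\eta^2$, where $c=1/(2R+5)$. Because $K(f)+c\eta^2<2$, the discarded probability $e^{-2S}$ is negligible. This proves (18), and with it Propositions 2 and 1.

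## V. Final remarks

Equations (1) and (2) give an exact time-dependent result for the width distribution of a nonlinear growth model, with no adjustable parameters. They separate the KPZ class from the EW class in two ways. At short times a large width is produced by a localized pit, which gives the stretched exponential (16). Sufficiently large widths, on the other hand, occur at every positive scaled time with the stationary exponent.

The decomposition into pits applies to other observables too. For example, if $\max f=r$, some $\hat f_j$ reaches the height $r$, and so $I(f)\ge\min_{a\le1}(r^2/a+a^3/3)$. A triangular pit attains this bound. The scaled height range therefore has the rate function $\frac43r^{3/2}$ for $r\le1$ and $r^2+\frac13$ for $r\ge1$. Its second derivative jumps when the pit covers the ring, whereas $J$ is analytic for all $y>0$.

The Theorem gives the leading exponential order only. It does not determine the central part of the KPZ distribution, nor how far (16) extends when $\tau^2x\to0$ together with $L\to\infty$. Our finite-size proof is for pure deposition. Equation (17), however, is a property of the periodic KPZ fixed point, which also arises as the scaling limit with unequal deposition and evaporation rates [7].
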